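# Parameterization-free unfolding of target mass contributions from inclusive structure function data, with sharp error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the problem of unfolding the target mass contributions from the unpolarized structure functions at fixed $Q^2$, without a fit form. Data above a cut in $W$ determine the massless limit $F_2$ and $F_L$ up to exactly two constants. An exact norm identity controls the propagation of errors. It shows that all but two singular values of the target mass operator equal one, and that the condition number is below 2.62 at every $Q^2$. For binned or incomplete data we give the best possible bounds that follow from positivity. We also prove that, under a mild monotonicity condition, the Georgi–Politzer formulas for $W>3M/2$ are compatible at every $Q^2$ with a non-negative cross section that vanishes for $x>1$.

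## I. Introduction

Structure function data at large Bjorken $x$ and moderate $Q^2$ carry much of our information on valence quarks and on higher twist (HT) effects. Before they can be compared with perturbative QCD, the target mass contributions (TMCs) must be separated from the massless limit structure functions [1–4]. Current global analyses include TMCs in a parameterized theory prediction [5,6]. The linear structure of that inference problem has recently been examined in Ref. [7].

Christy, Blümlein and Böttcher [8] avoided the expansion in $\alpha_s$ by unfolding the TMCs from the world proton data, using an empirical form for the massless limit functions. Fomin *et al.* [9] corrected nuclear data by evaluating the target mass integrals in a fitted model, and Ruiz *et al.* [10] parameterized the correction itself. These methods do not establish how much of the result is fixed by the data and how much by the assumed form.

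A related difficulty is that the corrected structure functions extend to $x>1$. De Rújula, Georgi and Politzer [11] argued that HT terms cure this at low $W$. Later prescriptions modify the distributions [12] or cut off the structure functions [13]. Steffens *et al.* [14] argued that the standard formulas force a choice between universal distributions and energy-momentum conservation.

In this paper we find all solutions of the unfolding problem, its singular values, and sharp bounds for incomplete data. We also determine when the threshold can be respected without changing anything above a cut in $W$. We know of no earlier derivation of these results. The inversion formula for complete data is not claimed as new in substance: it is the $x$-space form of Nachtmann's moments [1] and is implicit in the derivative form of the equations in Ref. [2]. The work is analytic, and no new fit to data is presented.

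## II. Data Sets

We work at fixed $Q^2$, for a target of mass $M$, and write

$$
\mu=\frac{M^2}{Q^2},\qquad r=\sqrt{1+4\mu x^2},\qquad \xi=\frac{2x}{1+r},\qquad s=\mu\xi^2<1 .
$$

Then

$$
x=\frac{\xi}{1-s},\qquad r=\frac{1+s}{1-s}=1+2\mu\xi x,\qquad \frac{dx}{d\xi}=\frac{1+s}{(1-s)^2}=\frac{xr}{\xi}. \tag{1}
$$

Symbols with the same subscript, such as $x_c$, $\xi_c$ and $s_c$, refer to the same point. The transverse structure function is $F_T=2xF_1=r^2F_2-F_L$ [4]. Positivity of the cross sections means $F_T\ge0$ and $F_L\ge0$.

Two kinds of data set are considered. The first gives $F_2$ and $F_L$ in a *window* $0<x_a\le x\le x_c<1$, whose upper end corresponds to a cut $W\ge W_c$. The second gives only integrals over bins extending to $x=1$, as in measurements of truncated moments in the resonance region [15]. Integrals of data up to $x=1$ always include the elastic peak. In both cases the data are assumed to have been centered to a common $Q^2$.

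## III. Procedure

Define

$$
J_k(\xi)=\int_\xi^1\frac{dt}{t^k}\,F_2^{(0)}(t),\qquad k=1,2,
$$

where the superscript $(0)$ denotes the massless limit. The equations of Georgi and Politzer [2,3], as given in Eqs. (23) and (26) of Ref. [4] and used in Ref. [8], are

$$
F_2=\frac{x^2}{r^3\xi^2}\left[F_2^{(0)}(\xi)+\Delta\right],\qquad
F_L=\frac{x^2}{r\xi^2}\left[F_L^{(0)}(\xi)+\tfrac23\Delta\right], \tag{2}
$$

$$
\Delta=\xi^2\left[6\mu\,\frac xr\,J_2+12\mu^2\,\frac{x^2}{r^2}\,(J_1-\xi J_2)\right]. \tag{3}
$$

The unfolding therefore amounts to finding $\Delta$ from the data.

Let $J=(J_2,J_1)^T$, $v(\xi)=(1,\xi)^T$ and $G=\mathrm{diag}(6\mu,12\mu^2)$. The key object is the matrix

$$
N(\xi)=1+\int_0^\xi dt\;t\,v(t)v(t)^TG=
\begin{pmatrix}1+3s&4\mu^2\xi^3\\ 2\mu\xi^3&1+3s^2\end{pmatrix}. \tag{4}
$$

Direct multiplication gives

$$
\det N=(1+s)^3,\qquad b\equiv N^{-1}v=\frac{1}{(1+s)^2}\begin{pmatrix}1-s\\ \xi\end{pmatrix}. \tag{5}
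$$

The matrix $GN$ is symmetric, with positive diagonal and positive determinant, so it is positive definite.

Now set $I=(I_2,I_1)^T=N^{-1}J$. Since $x/r=\xi/(1+s)$, Eq. (3) reads $\Delta=\xi^3b^TGJ$. The symmetry of $GN$ turns this into

$$
\Delta=\xi^3\,v^TGI=6\mu\xi^3\,(I_2+2\mu\xi I_1). \tag{6}
$$

By definition $dJ=-vF_2^{(0)}d\xi/\xi^2$, while Eqs. (4) and (6) give $d(NI)=N\,dI+v\,\Delta\,d\xi/\xi^2$. Equating the two, and using Eqs. (1), (2) and (5), we find

$$
dI=-b\,\frac{F_2^{(0)}+\Delta}{\xi^2}\,d\xi=-\begin{pmatrix}1\\x\end{pmatrix}\frac{F_2(x)}{x^2}\,dx. \tag{7}
$$

Only the measured function appears on the right. Hence, in the window,

$$
F_2^{(0)}(\xi)=\frac{r^3\xi^2}{x^2}F_2(x)-\Delta,\qquad
F_L^{(0)}(\xi)=\frac{r\xi^2}{x^2}F_L(x)-\frac23\Delta, \tag{8}
$$

$$
\Delta=6\mu\xi^3\int_x^{x_c}dy\,\frac{1+2\mu\xi y}{y^2}\,F_2(y)+\Omega(\xi),\qquad
\Omega=6\mu\xi^3(c_2+2\mu\xi c_1), \tag{9}
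$$

where $c=(c_2,c_1)^T=N(\xi_c)^{-1}J(\xi_c)$.

Conversely, choose any $c$. Define $F_{2,L}^{(0)}$ in the window by Eqs. (8) and (9), and continue $F_2^{(0)}$ above $\xi_c$ by any function with $J(\xi_c)=N(\xi_c)c$. Reversing the calculation shows that $NI$ and $J$ have the same derivative and agree at $\xi_c$, so Eqs. (2) and (3) hold. *Thus Eqs. (8) and (9) give all solutions in the window, and exactly two constants are left free.*

The physical solution is the one obtained from the structure functions over their whole range, with $F_{2,L}^{(0)}=0$ beyond $\xi(x=1)$. For this solution

$$
c_k=\int_{x_c}^1\frac{dy}{y^k}\,F_2(y). \tag{10}
$$

The elastic $\delta$ function causes no difficulty, because $N$ is smooth and Eq. (7) also holds for measures. For a weight $\varphi$, exchanging the order of integration gives

$$
\int d\xi\,\varphi\,\Delta=\int dx\,K_\varphi F_2,\qquad
K_\varphi(x)=\frac{6\mu}{x^2}\int_0^{\xi}dt\,\varphi(t)\,t^3(1+2\mu tx). \tag{11}
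$$

With $\varphi=\xi^{n-2}$ we obtain

$$
\int d\xi\,\xi^{n-2}F_2^{(0)}=\int_0^1dx\,\frac{\xi^{n+1}}{x^3}\left[r^2-\frac{3(r-1)}{n+2}-\frac{3(r-1)^2}{n+3}\right]F_2 .
$$

This is the Nachtmann moment, Eq. (27) of Ref. [4], which receives contributions only from operators of spin $n$ [1]. The physical solution is therefore the function needed for HT studies. As in Ref. [8], it still contains the HT terms.

We next derive the identity that controls the errors. Remove the kinematic factors by writing

$$
u=\frac{r^3F_2}{x^2},\qquad f=\frac{F_2^{(0)}}{\xi^2},
$$

and define

$$
E=I^TGJ=I^TGNI\ \ge0 .
$$

We have $dJ=-vf\,d\xi$ and $dI=-bu\,d\xi$, and Eq. (6) gives $b^TGJ=v^TGI=(u-f)/\xi$. It follows that $dE=-(u+f)(u-f)\,d\xi/\xi$, that is,

$$
\int_\xi^{\xi_c}\frac{dt}{t}\,\left(u^2-f^2\right)=E(\xi)-E(\xi_c). \tag{12}
$$

This holds for square integrable functions of either sign, and so also for errors.

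The identity was suggested by the theory of reflectionless potentials of Kay and Moses [16]. With $s=e^{-2\eta}$, the matrix $N$ corresponds to their matrix for the potential $-6/\cosh^2\eta$. The derivation above does not rely on this correspondence.

The other unpolarized structure functions behave in the same way. Put $u_{T,L}=rF_{T,L}/x^2$ and $f_{T,L}=F^{(0)}_{T,L}/\xi^2$. Equation (2) gives $2u_T-u_L=2f_T-f_L$, and

$$
2u_T^2+u_L^2=\tfrac23u^2+\tfrac13(2u_T-u_L)^2 .
$$

So Eq. (12) also holds with $u^2$, $f^2$ and $E$ replaced by $2u_T^2+u_L^2$, $2f_T^2+f_L^2$ and $2E/3$.

For $F_3$, put $u_3=r^2F_3/x$, $f_3=F_3^{(0)}/\xi$ and $I_3=(1+s)^{-1}\int_\xi^1f_3\,dt$. Equation (24) of Ref. [4] becomes $u_3=f_3+2\mu\xi I_3$. Then $dI_3=-u_3\,d\xi/(1+s)=-F_3\,dx/x$, and Eq. (12) follows with $E=2\mu(1+s)I_3^2$.

## IV. Results and Conclusions

*Propagation of errors.* Let $u$ now describe a change $\delta F_2$ of the data in the window, at fixed $c$, and let $f$ describe the resulting change of the massless limit function. Then $E(\xi_c)=0$. For a positive weight $w$, define

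$$
\|u\|_w^2=\int_{\xi_a}^{\xi_c}\frac{d\xi}{\xi}\,w\,u^2,\qquad
\Lambda=\sup_{\xi\le\xi'}\frac{w(\xi)}{w(\xi')} .
$$

Our first result is

$$
\|f\|_w^2\le\Lambda\,\|u\|_w^2 . \tag{13}
$$

For any non-decreasing weight $\Lambda=1$, and *the unfolding does not amplify errors at any $Q^2$.*

To prove Eq. (13), first take $w$ non-decreasing. Equation (12) and an integration by parts give

$$
\|u\|_w^2-\|f\|_w^2=w(\xi_a)E(\xi_a)+\int E\,dw\ \ge0 .
$$

For general $w$, apply this to $w_*(\xi)=\sup_{t\le\xi}w(t)$ and use $w\le w_*\le\Lambda w$.

These norms include the usual $\chi^2$. Let data point $i$ have uncorrelated error $\sigma_i$, so that its error in $u$ is $\hat\sigma_i=r_i^3\sigma_i/x_i^2$. Assign to it a cell of length $\ell_i$ in $\ln\xi$. On that cell take $u$ constant and $w=1/(\ell_i\hat\sigma_i^2)$. Then

$$
\|u\|_w^2=\sum_i\left(\delta F_2^i/\sigma_i\right)^2=\chi^2 .
$$

For narrow cells equally spaced in $x$, one has $w\propto(x/r)^5/\sigma^2$. This is increasing whenever the absolute errors do not grow with $x$.

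The extracted TMC term is also controlled point by point. Apply the Cauchy–Schwarz inequality to $\delta\Delta=\xi^3b^T(GN)I$, using $b^TGNb=6\mu/(1+s)$ and $E(\xi)\le\int_\xi^{\xi_c}u^2\,dt/t$. This gives

$$
\left(\frac{\delta\Delta}{\xi^2}\right)^2\le\frac{6s}{1+s}\,E\le3\left(1-\frac1r\right)\frac{\Lambda\,\chi^2}{w(\xi)} . \tag{14}
$$

The standard deviation of a linear function of uncorrelated data equals its maximum change over $\chi^2\le1$. The statistical error on $\Delta/\xi^2$ in cell $i$ is therefore at most $\sqrt{3(1-1/r)\Lambda\ell_i}$ times the single error bar $\hat\sigma_i$.

*Singular values.* Take $w=1$, and let $T$ be the target mass operator $f\mapsto u$ at $c=0$. Write $N_a=N(\xi_a)$, $N_c=N(\xi_c)$ and $Bf=\int_{\xi_a}^{\xi_c}vf\,d\xi$. Equation (12) at $\xi=\xi_a$ states that

$$
T^\dagger T=1+B^\dagger GN_a^{-1}B .
$$

The second term is non-negative and has rank two. Its non-zero eigenvalues are those of $BB^\dagger GN_a^{-1}$, and Eq. (4) gives $BB^\dagger G=N_c-N_a$. Hence *all singular values of $T$ equal one, except two whose squares are the eigenvalues of $N_cN_a^{-1}$.*

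Extending $f$ by zero to smaller $\xi$ cannot decrease $\|Tf\|$, so the worst case is $\xi_a\to0$, where $N_a\to1$. The larger eigenvalue of $N_c$ then bounds the condition number:

$$
\left(\|T\|\,\|T^{-1}\|\right)^2\le1+\frac{s_c}{2}\left(3+3s_c+\sqrt{9+14s_c+9s_c^2}\right)<4+2\sqrt2 . \tag{15}
$$

The first inequality becomes an equality as $\xi_a\to0$. The condition number is below 2.62 for all $Q^2$. For $Q^2\ge M^2$ one has $s_c\le(3-\sqrt5)/2$, and it is below 1.60. No fit form or regularization is needed to stabilize the unfolding.

*The error of a fitted form.* Let a trial function $\hat F_2^{(0)}$ on $(0,1]$, such as that of Ref. [8], give $\hat F_2$ through Eq. (2), and let $\hat c=N_c^{-1}\hat J(\xi_c)$. By linearity, its deviation from the physical solution is

$$
\hat F_2^{(0)}-F_2^{(0)}=\xi^2f-6\mu\xi^3\left[(\hat c_2-c_2)+2\mu\xi(\hat c_1-c_1)\right]. \tag{16}
$$

Here $f$ is the unfolded residual $\hat F_2-F_2$, which is bounded by Eq. (13). The second term is not tested by the $\chi^2$ of the fit.

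For $Q^2>M^2$, Eq. (7) can be integrated up to $\xi=1$. A fit with no residual therefore gives the physical solution if and only if

$$
\int_{x_c}^{1/(1-\mu)}\frac{dy}{y^k}\,\hat F_2(y)=\int_{x_c}^1\frac{dy}{y^k}\,F_2(y),\qquad k=1,2 . \tag{17}
$$

These are duality sum rules of the Bloom–Gilman type [17]. The unphysical tail of the fit is counted on the left, and the elastic peak on the right. Apart from the residual, the whole dependence on the fit form lies in their violation.

*Bounds without data below the cut.* Positivity and Eq. (10) give $\Omega\ge0$. Setting $c=0$ in Eq. (9) therefore yields upper bounds on both $F_2^{(0)}$ and $F_L^{(0)}$. Positivity alone gives no lower bound, since $c$ can be arbitrarily large.

If one assumes in addition that $F_L^{(0)}\ge0$ at the single point $\xi_c$, then

$$
0\le\Omega(\xi)\le\frac{3\,\xi^3(1+2\mu\xi x_c)}{2\,\xi_c\,x_c^2}\,F_L(x_c). \tag{18}
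$$

Indeed, Eq. (8) gives $\Omega(\xi_c)\le\frac32r_c\xi_c^2F_L(x_c)/x_c^2$. For $c\neq0$, set $\bar y=c_1/c_2\in(x_c,1]$. Then

$$
\frac{\Omega(\xi)}{\Omega(\xi_c)}=\frac{\xi^3}{\xi_c^3}\,\frac{1+2\mu\xi\bar y}{1+2\mu\xi_c\bar y}.
$$

For $\xi<\xi_c$ this decreases with $\bar y$, and setting $\bar y=x_c$ proves Eq. (18). Both limits are sharp. The lower corresponds to no strength beyond $x_c$, and the upper is approached by strength concentrated just beyond it. The uncertainty from the unmeasured region thus falls at least as fast as $\xi^3$.

*Bounds from binned data.* Let the bins $(x_j,x_{j+1}]$ cover $(x_a,1]$, and suppose that only $d_j=\int_{\text{bin }j}F_2\,dx/x$ is known. Positivity implies $\int_{\text{bin }j}F_2\,dx/x^2=d_j/y_j$ for some $y_j$ in bin $j$, and every choice of the $y_j$ is possible. The second row of $J=NI$ is $J_1=(1+3s^2)I_1+2\mu\xi^3I_2$. Taking its difference between adjacent bin edges gives the exact result

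$$
\int_{\xi_i}^{\xi_{i+1}}\frac{d\xi}{\xi}F_2^{(0)}
=d_i\left[1+3s_i^2+\frac{2\mu\xi_i^3}{y_i}\right]
-\sum_{j>i}d_j\left[3(s_{i+1}^2-s_i^2)+\frac{2\mu(\xi_{i+1}^3-\xi_i^3)}{y_j}\right]. \tag{19}
$$

The best upper bound follows from $y_i=x_i$ and $y_j=x_{j+1}$, and the best lower bound from the opposite edges. No interpolation is involved, and the bins may contain arbitrarily narrow resonances.

More generally, for weights $\varphi_{2}$ and $\varphi_L$ vanishing below $\xi_a$, Eqs. (8) and (11) give

$$
\int d\xi\left(\varphi_2F_2^{(0)}+\varphi_LF_L^{(0)}\right)=\int\frac{dx}{x}\,(\kappa_TF_T+\kappa_LF_L),
$$

$$
\kappa_T=\frac{\xi^3}{x^2}\varphi_2-\frac{x}{r^2}K_{\varphi_2+2\varphi_L/3},\qquad
\kappa_L=\kappa_T+\frac{\xi^3}{x^2}\varphi_L . \tag{20}
$$

Given the bin integrals of $F_T$ and $F_L$, replacing each $\kappa$ by its infimum or supremum in each bin gives a lower or upper bound. These cannot be improved, since the strength in a bin may be concentrated anywhere within it.

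Both bounds are linear in the bin contents, so Gaussian errors with any known covariance propagate exactly. If each bound is moved outward by 1.96 of its standard deviations, each fails with probability at most 2.5%. The interval then has at least 95% coverage for all non-negative structure functions. This is the strict bounds approach to unfolding [18], here in closed form.

*The threshold problem.* Cutting off $\hat F_2$ at threshold changes $c$, and so changes the unfolded function throughout the window. Cutting off $\hat F_2^{(0)}$ changes $J$, and so changes the predicted cross section throughout the window. We ask whether both changes can be avoided.

Fix a threshold $x_t\in(x_c,1]$, with invariant mass $W_t$. By a *completion* of $\hat F_2^{(0)}$ we mean a non-negative $F_2$ with three properties:

- it vanishes for $x>x_t$;
- it equals $\hat F_2$ for $x\le x_c$;
- its physical unfolding equals $\hat F_2^{(0)}$ for $\xi\le\xi_c$.

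*Suppose that $\hat F_2^{(0)}\ge0$ and that $\hat F_2^{(0)}/\xi^2$ is non-increasing on $[\xi_c,1]$. Then a completion exists in each of the following cases:*

*(a) $W_t=M$ and $W_c\ge3M/2$, for every $Q^2$;*

*(b) $W_t^2=4M^2/3$ and $W_c\ge2M$, for every $Q^2\ge M^2$.*

In case (b), $W_t$ lies above the pion threshold of the proton, so the completion is purely inelastic.

For the proof, all quantities are evaluated at the cut and we drop the subscript $c$. If $\hat J_2=0$, then $\hat c=0$ and we take $F_2=0$ beyond the cut. Otherwise, by Eq. (10), a completion exists if and only if

$$
x\,\hat c_2<\hat c_1\le x_t\,\hat c_2 . \tag{21}
$$

Necessity follows from positivity. For sufficiency, place all the strength at $y=\hat c_1/\hat c_2$.

Inverting $N$, and writing $m=\hat J_1/\hat J_2$, we have

$$
(1+s)^3\,\frac{\hat c_2}{\hat J_2}=1+3s^2-4\mu^2\xi^3m,\qquad
(1+s)^3\,\frac{\hat c_1}{\hat J_2}=(1+3s)m-2\mu\xi^3 . \tag{22}
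$$

It follows that $\hat c_1-x\hat c_2=\hat J_2(m-\xi)/(1-s^2)>0$, which is the first inequality in Eq. (21).

For the second, Eq. (22) shows that $(\hat c_2-\hat c_1/x_t)/\hat J_2$ decreases with $m$. Since $m$ is the mean of a non-increasing density on $[\xi,1]$, it is enough to treat $m=(1+\xi)/2$. Put $\omega=W_c^2/M^2-1$ and $\omega_t=W_t^2/M^2-1$. The relation $1/x=1+\mu\omega$ gives

$$
1-\xi-s=\mu\xi\omega,\qquad s=\frac{\xi(1-\xi)}{\omega+\xi}. \tag{23}
$$

With $1/x_t=1+\mu\omega_t$, Eq. (22) then yields $(1+s)^3(\hat c_2-\hat c_1/x_t)=\frac12\mu\hat J_2Z$, where

$$
Z=\xi\omega-\xi(2-\xi)(\xi+2s)-\omega_t\left[1+\xi+s(3-\xi)\right]. \tag{24}
$$

It remains to show that $Z>0$.

In case (a), $\omega_t=0$ and $\omega\ge5/4$. Eliminating $s$, and using $\xi(1-\xi)\le1/4$ and $\xi(2-\xi)^2\le32/27$, we get

$$
\frac{\omega+\xi}{\xi}\,Z=\omega^2-\omega\,\xi(1-\xi)-\xi(2-\xi)^2\ \ge\ \frac54-\frac{32}{27}>0 . \tag{25}
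$$

In case (b), $\omega_t=1/3$, $\omega\ge3$ and $\mu\le1$. Equation (23) gives $s\le1/12$, so

$$
Z\ge\xi\omega-p(\xi),\qquad p(\xi)=\xi^2(2-\xi)+\tfrac23\xi+\tfrac5{12}.
$$

On $[0,1]$ we have $0<p'\le2$, and $p(2/9)<2/3$. For $\xi\ge2/9$ it follows that $\xi\omega\ge3\xi>p$. For $\xi\le2/9$, Eq. (23) gives $\xi\omega\ge1-\xi-\xi^2>2/3>p$. This completes the proof.

The constant in (a) is nearly optimal. For $W_c^2=11M^2/5$, that is $W_c\simeq1.48M$, and $\xi_c=3/5$, the middle expression in Eq. (25) equals $-0.024$. A constant $\hat F_2^{(0)}/\xi^2$ then has no completion.

Because both inequalities in Eq. (21) hold strictly in cases (a) and (b), the added part can be made continuous. One tapers $\hat F_2$ to zero over a short interval and supplies the rest of $\hat c$ with two smooth bumps. If also $0\le\hat F_L^{(0)}\le\hat F_2^{(0)}$, Eq. (2) gives $F_T,F_L\ge0$ up to $x_c$, and $F_L$ may be continued freely between $0$ and $r^2F_2$. The conflict described in Ref. [14] can therefore be confined entirely to $W<W_c$, which puts the argument of Ref. [11] in a precise form. This is a statement of consistency. It does not imply that the actual HT terms vanish for $W>W_c$.

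In summary, the fit form in $x$ used in earlier unfoldings can be dispensed with. Equations (8) and (9) give the massless limit functions, Eqs. (13)–(15) bound their errors, and Eqs. (18)–(20) give the exact range left open by missing or binned data. Centering the data in $Q^2$ remains a separate source of uncertainty. For future HT and duality studies, all that is needed from the resonance region and the elastic peak is the pair of integrals in Eq. (10), and it would be valuable for experiments to publish them at each $Q^2$.
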